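\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\G}{\mathcal G}
\newcommand{\Ra}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rad}[1]{\|#1\|_{\rm rad}}
\newcommand{\RXY}{\mathrm R(X,Y)}
\newcommand{\RYX}{\mathrm R(Y,X)}

\title{Active exterior cloaking of unknown waves in real time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An active exterior cloak hides a region with a few multipole sources that do not enclose it, but existing designs must be given the incident wave in advance. We determine exactly when causal measurements can replace this knowledge, for the scalar wave equation in two and three dimensions. A non-radiating quiet zone can be maintained to any accuracy against unknown pulses if and only if, for every direction of incidence, a signal relayed by a sensor and a source, and then travelling around the region, reaches each illuminated point no later than the wave front. Arbitrary contents can be made invisible if and only if this condition or its reciprocal holds. The source amplitudes are constructed as causal filters of the measured total field, and the feedback loop is proved stable. With fast signals the smallest quiet-zone cloak has one source and three sensors in the plane, or four sensors in space. If signals are no faster than the waves, no finite set of positions suffices.
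\end{abstract}

\section{Introduction}\label{sec1}

An active cloak has two tasks. It must find out what wave is arriving, and it must produce a field that keeps this wave from the object without radiating. Both can be carried out on closed surfaces. Miller \cite{Miller} gave a causal scheme with sensors and sources all around the cloaked region. Van Manen et al.\ \cite{vanManen} developed a related method based on exact boundary conditions, Becker et al.\ \cite{Becker} demonstrated real-time cloaking in the laboratory, and M\"uller and van Manen \cite{Muller} have recently simulated it in three dimensions. These schemes enclose the object in arrays that discretize a Kirchhoff integral.

Guevara Vasquez, Milton and Onofrei \cite{GMO1,GMO3} discovered that the second task needs no enclosure, since a few multipoles can do the work of the surface. Norris, Amirkulova and Parnell \cite{NAP} found the amplitudes of these multipoles in closed form. The method extends to pulses \cite{GMO2}, three dimensions \cite{GMOS}, elastic waves \cite{NAP2} and complex wavenumbers \cite{Cassier}. At a fixed frequency a single antenna is known to give approximate control of the field \cite{Egarguin}, and in the time domain Ammari and Sini \cite{AS} have characterized the states that finitely many monopoles can reach. In all of this work the field to be cancelled or produced is prescribed. The need to know the incident wave is listed as a drawback in \cite{NAP} and is called the principal one in \cite{NAP2}. Superposing frequencies does not remove it, because the resulting amplitudes may depend on the future of the wave. In noise control it is a familiar rule that the electronic path must be quicker than the acoustic one \cite{Nelson,Zhang}. That rule does not tell us whether a whole region can be silenced without radiation, or whether the loop stays stable when an unknown scatterer is present.

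In this paper we solve the problem with the first task included. For arbitrary sets of source and sensor positions we give a necessary and sufficient condition for real-time cloaking. When it holds we construct the amplitudes from the measured total field, with no knowledge of the wave or of the object. When it fails we prove a lower bound on the error that holds for every controller. To our knowledge neither a stable causal exterior cloak with proved accuracy nor such a criterion was available before.

Several ingredients are borrowed. The ideal cloak is the Green's formula construction of \cite{Miller}, and the use of an addition theorem to move its sources comes from \cite{GMO3}. We repeat this move along a path, as in Runge's method of shifting poles, using the Chebyshev expansion of an exponential known from \cite{TalEzer}. Travel times play a similar role in approximate controllability for waves, through unique continuation \cite{Tataru}. What is new is the exact accounting of delay through all stages of the cloak, and the matching obstruction.

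The problem and the theorems are stated in \S\ref{sec2}, and the theorems are proved in \S\ref{sec3}. Examples, including the minimal numbers of devices, follow in \S\ref{sec4}. Band-limited waves and the limits of the theory are discussed in \S\ref{sec5}, and \S\ref{sec6} concludes.

\section{The problem and its solution}\label{sec2}

\subsection{Problem overview}

Let $d=2$ or $3$, let $\Sp$ be the unit sphere of $\R^d$, and take the wave speed to be one. The cloaked region $K$ is the closure of a bounded open set with smooth boundary, and $\Omega=\R^d\setminus K$ is connected. Sources may be placed in $X$ and sensors in $Y$, where $X,Y\subset\Omega$ are disjoint, non-empty and compact. The main case is that of finite sets. A signal from a sensor at $y$ reaches a source at $x$ after the time
\[
\ell(x,y)=\lambda+|x-y|/c ,
\]
where $c\in[1,\infty]$ is the signal speed and $\lambda\ge0$ is a processing time.

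Let $d_K(x,z)$ be the infimum of the lengths of paths from $x$ to $z$ in $\overline\Omega$. It is continuous on $\overline\Omega\times\overline\Omega$. For end points in $\Omega$, the paths can be kept in $\Omega$, and away from finitely many other points, at an arbitrarily small cost in length. A plane front moving in the direction $\theta\in\Sp$ passes $z$ at time $\theta\cdot z$. News of it can be delivered to $z$ from outside $K$ at time
\begin{equation}\label{Phi}
\Phi_\theta(z)=\min_{x\in X,\ y\in Y}\big[\theta\cdot y+\ell(x,y)+d_K(x,z)\big].
\end{equation}
A point $z\in\pa K$ is \emph{lit} by $\theta$ if the half-line $\{z-s\theta:s\ge0\}$ misses the interior of $K$. The \emph{race condition} is
\begin{equation}\label{race}
\RXY:\qquad \Phi_\theta(z)\le\theta\cdot z\quad\text{for every $\theta\in\Sp$ and every $z$ lit by $\theta$.}
\end{equation}
The reciprocal condition $\RYX$ is obtained by exchanging $X$ and $Y$.

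\subsection{Basic equations}

Write $\Box=\pa_t^2-\Delta$, and let $\G g$ be the retarded solution of $\Box u=g$. The transform in time is $\hat u(k)=\int e^{ikt}u\dd t$, and $G_k$ is the outgoing fundamental solution of $-\Delta-k^2$. The total field outside $K$ is $u=u_i+u_d+u_s$, with
\begin{equation}\label{fields}
u_i(z,t)=\int_{\Sp}a(t-\theta\cdot z,\theta)\dd\theta,\qquad u_d=\G f,\qquad u_s=\G j .
\end{equation}
Here $a\in L^2(\R\times\Sp)$ is unknown, $f$ is the active source, and $j$ is the source induced in the object. The incident wave is a \emph{pulse} if $a\in C_c^\infty$.

An \emph{object} of order $m$ and gain $B$ is a causal linear map $\T:H^m(K\times\R)\to L^2(K\times\R)$ of norm at most $B$. It determines
\begin{equation}\label{object}
j=\T v,\qquad v=(u_i+u_d)|_{K\times\R}.
\end{equation}
An object may be active or time dependent. Ordinary scatterers are put in this form in \S\ref{scat}.

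A \emph{controller} uses finite sets $X_0\subset X$, $Y_0\subset Y$ and finitely many multi-indices $\alpha,\beta$:
\begin{equation}\label{control}
f=\sum_{x\in X_0,\,\alpha}b_{x\alpha}(t)\,(-\pa)^\alpha\delta_x,\qquad
b_{x\alpha}=\sum_{y\in Y_0,\,\beta}h_{x\alpha,y\beta}*\pa^\beta u(y,\cdot).
\end{equation}
The kernels $h_{x\alpha,y\beta}$ are real and smooth, and vanish for $t<\ell(x,y)$. The sensors read the total field, so \eqref{fields}--\eqref{control} form a feedback loop. It is \emph{stable} if, for each $a\in L^2$ with $u_i\in H^m(K\times\R)$, there is exactly one solution with $b$ and $j$ square integrable, and this solution depends causally on $u_i$.

The far field of a source $g$, and its size, are
\[
\Ra g(s,\omega)=\int g(z,s+\omega\cdot z)\dd z,\qquad
\rad g^2=\int_\R\int_{\Sp}|k|^{d-1}|\widehat{\Ra g}(k,\omega)|^2\dd\omega\dd k .
\]
The last quantity is a constant multiple of the radiated energy; we take it to be infinite when it is undefined. The standard trace estimate on spheres gives
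\begin{equation}\label{trace}
\rad j\le C\|j\|_{L^2(K\times\R)} .
\end{equation}
For $d=3$, $\|a\|^2_{L^2}$ is a multiple of the incident energy, and the dual of \eqref{trace} shows that $u_i\in H^1(K\times\R)$ for every $a\in L^2$.

\subsection{Summary of main results}

The first theorem says when real-time cloaking is possible. The second gives the performance of the amplitudes constructed in \S\ref{ampl}.

\begin{thm}\label{thm1}
\textup{(i) Quiet zone.} The condition $\RXY$ is necessary and sufficient for the existence of a sequence of controllers, stable when $K$ is empty, along which
\[
\|u_i+u_d\|_{L^2(K\times\R)}\to0\quad\text{and}\quad\rad f\to0\qquad\text{for every pulse.}
\]
If it fails, there are a pulse and $c_0>0$ such that $\|u_i+u_d\|_{L^2(K\times\R)}\ge c_0$ for every controller.

\textup{(ii) Invisibility.} The condition ``$\RXY$ or $\RYX$'' is necessary and sufficient for the existence of a sequence of controllers such that, for every object, the loop is eventually stable and
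\[
\rad{f+j}\to0\qquad\text{for every pulse.}
\]
If both conditions fail, there are a pulse, a time-invariant object and $c_0>0$ such that every controller gives $\rad{f+j}\ge c_0$, either with this object or with $K$ empty.
\end{thm}

The convergence holds in fact for every $a\in L^2$ with $u_i\in H^m(K\times\R)$, where $m$ is the order of the object. In three dimensions, with $m\le1$, this is every wave of finite energy.

\begin{thm}\label{thm2}
There is a finite $\tau_0\ge0$, depending only on $K,X,Y,c,\lambda$ and equal to zero if $\RXY$ holds, with the following property. Let $\rho\in C_c^\infty((\tau_0,\infty))$ be real with $\int\rho=0$, let $M\ge0$ be an integer and let $\varepsilon>0$. There is a controller for which the loop is stable with every object of order $m\le M$ and gain $B\le1/(2\varepsilon)$, and
\begin{subequations}\label{main}
\begin{align}
\|u_i+u_d\|_{H^m(K\times\R)}&\le2\|u_i-\rho*u_i\|_{H^m(K\times\R)}+2\varepsilon\|a\|_{L^2},\label{maina}\\
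\rad f&\le\varepsilon\big(\|a\|_{L^2}+\|j\|_{L^2}\big).\label{mainb}
\end{align}
\end{subequations}
\end{thm}

The convolution is in time. When $\tau_0=0$, the kernel $\rho$ can be an approximate identity.

\begin{cor}\label{cor1}
Let $X$ and $Y$ be finite. If $c=1$, neither race condition holds. If $c>1$, let $n_d(c)$ be the least number of open caps of angular radius $\arccos(1/c)$ that cover $\Sp$. Then $\RXY$ requires at least $n_d(c)$ sensors. This many, suitably placed, suffice with one source at any prescribed point of $\Omega$. The least total number of devices for invisibility is thus $n_d(c)+1$. Moreover
\[
n_2(c)=\Big\lfloor\frac{\pi}{\arccos(1/c)}\Big\rfloor+1,\qquad n_d(c)\ge d+1\ \text{ with equality if and only if }c>d .
\]
\end{cor}

\section{Proofs of Theorems 1 and 2}\label{sec3}

\subsection{Theorem 1: Necessity}\label{nec}

Every circuit through the sources takes a positive time. For a pulse the loop therefore has a unique solution vanishing in the far past, whether or not it is stable. Suppose that the primary field $u_i+u_s$ vanishes near each $(y,t)$ with $y\in Y$ and $t<\varphi(y)$, where $\varphi$ is continuous. Then
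\begin{equation}\label{causal}
\supp f\subset\Big\{(x,t):x\in X,\ t\ge\min_{y\in Y}[\varphi(y)+\ell(x,y)]\Big\},
\end{equation}
since $c\ge1$ and a detour through $u_d$ saves no time. Apart from linearity in part (ii), this is the only property of controllers that we use.

Fix $\psi\in C_c^\infty(\R)$, positive on $(0,1)$ and zero elsewhere.

\begin{lem}\label{witness}
If $\RXY$ fails, there are $\theta_0\in\Sp$, $\delta>0$ and a smooth function $w$, vanishing for large $t$, such that $q=\Box w$ is supported in $K\times\R$ and
\begin{enumerate}
\item[\textup{(a)}] $w=0$ near each $(x,t)$ with $x\in X$ and $t\ge\min_{y\in Y}[\theta_0\cdot y+\ell(x,y)]-\delta$;
\item[\textup{(b)}] $\iint q(z,t)\,\psi(t-\theta_0\cdot z)\dd z\dd t\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z_0$ be lit by $\theta_0$ with $\Phi(z_0)>\theta_0\cdot z_0$, where $\Phi=\Phi_{\theta_0}$. The function $\Phi$ is $1$-Lipschitz for $d_K$, so the inequality persists when $z_0$ is moved back along its ray. We may thus assume that $z_0-s\theta_0\notin K$ for all $s>0$.

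Let $U=\psi(t-\theta_0\cdot z)+U_s$ solve the wave equation in $\Omega$, with $U=0$ on $\pa K$ and $U_s=0$ in the far past. We claim that $\pa_\nu U$ does not vanish identically near $(z_0,\theta_0\cdot z_0)$, where $\nu$ is the outward normal of $K$. Otherwise the extension of $U$ by zero is a solution near that point, and it vanishes on one side of the non-characteristic surface $\pa K\times\R$. By Holmgren's theorem \cite[Theorem 8.6.5]{Hor} it vanishes in a full neighbourhood. Now take $z=z_0-s\theta_0$ with $s>0$ small. The field $U_s(z,t)$ is zero until the time $\min_{p\in K}(\theta_0\cdot p+|z-p|)$. This exceeds $\theta_0\cdot z$, because the half-line behind $z$ misses $K$. Hence $U(z,t)>0$ just after $t=\theta_0\cdot z$, a contradiction.

For some $\delta>0$ we can therefore choose a real $g\in C_c^\infty(\pa K\times\R)$, supported in $t<\Phi(z)-2\delta$, with $\iint g\,\pa_\nu U\ne0$. Let $w$ solve the wave equation in $\Omega$ with boundary values $g$ and vanish for large $t$. Let $\mu$ be a smooth non-decreasing function that is zero exactly on $(-\infty,0]$, and put
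\[
E(t)=\tfrac12\int_\Omega\mu\big(t-\Phi+2\delta\big)\,(w_t^2+|\nabla w|^2)\dd z .
\]
Integration by parts produces no boundary term, by the choice of $\supp g$. Since $|\nabla\Phi|\le1$,
\[
E'(t)=\int_\Omega\mu'\,\big[\tfrac12(w_t^2+|\nabla w|^2)+w_t\nabla w\cdot\nabla\Phi\big]\dd z\ge0 .
\]
As $E\ge0$ and $E=0$ for large $t$, we get $E\equiv0$. Thus $w=0$ for $t>\Phi(z)-2\delta$, which gives (a).

Extend $w$ smoothly into $K$, keeping it zero for large $t$. Apply Green's formula to $w$ and $\psi(t-\theta_0\cdot z)$ in $K\times\R$, and to $w$ and $U_s$ in $\Omega\times\R$. In each case the supports meet in a compact set. The two identities combine to show that the integral in (b) equals $\iint(w\,\pa_\nu U-U\pa_\nu w)=\iint g\,\pa_\nu U\neq 0$.
\end{proof}

\paragraph{The quiet zone.}
Take the pulse $a=\psi(t)a_0(\theta)$, where $a_0\ge0$ has integral one and is concentrated near $\theta_0$. Then $\langle u_i,q\rangle\ne0$, and $u_i$ vanishes near $(y,t)$ for $y\in Y$, $t<\theta_0\cdot y-\delta$. By \eqref{causal} and (a),
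\begin{equation}\label{blind}
\langle u_d,q\rangle=\langle f,w\rangle=0 .
\end{equation}
Both $u_i$ and $u_d$ vanish on $K$ before a time depending only on the pulse, so $q$ may be cut off at earlier times and regarded as compactly supported. Hence $\|u_i+u_d\|_{L^2(K\times\R)}\ge|\langle u_i,q\rangle|/\|q\|_{L^2}$. This is the bound in Theorem \ref{thm1}(i).

\paragraph{Invisibility.}
Suppose that $\RYX$ fails too. Lemma \ref{witness}, with $X$ and $Y$ exchanged, gives $\theta_1,\delta_1,w_1,q_1$. Put $j_1(z,t)=q_1(z,-t)$. Its field $w_1(z,-t)$ vanishes near $(y,t)$ for $y\in Y$ and $t<\delta_1-\min_x[\theta_1\cdot x+\ell(x,y)]$. By \eqref{causal}, any response to this field is supported in $t\ge\delta_1-\theta_1\cdot x$. So for $\omega$ in a small open neighbourhood $O$ of $-\theta_1$, the far field of the response vanishes for $s<0$. On the other hand, (b) says that $\int\Ra j_1(s,-\theta_1)\psi(-s)\dd s\ne0$. After shrinking $O$,
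\[
s_0(\omega):=\inf\supp\Ra j_1(\cdot,\omega)<0\qquad(\omega\in O).
\]
We may cut off $j_1$ at late times without affecting these statements.

Define an object that listens with $q$ and replies with $j_1$:
\[
j=\sigma*j_1(\cdot,\cdot-T),\qquad \sigma(t)=\iint v(z,t+t')\,q(z,t')\dd z\dd t' .
\]
It is time invariant and of order zero. For large $T$ it is causal, and its reply begins only after the pulse above has reached all of $Y$. Then \eqref{blind} still holds, and it also holds for delayed copies of $u_d$. So for $t\le0$ the function $\sigma$ equals $\sigma_0$, the same integral with $u_i$ in place of $v$. Since $\sigma_0(0)\ne0$, we have $t_0:=\inf\supp\sigma_0<0$.

Let $f^0$ be the active source when $K$ is empty. By linearity $f-f^0$ is the response to $\G j$, so $\Ra(f-f^0)(s+T,\omega)=0$ for $s<t_0$, $\omega\in O$. Put $s_*=\inf_Os_0$. On the open set $\{s<\min(t_0,s_*),\ \omega\in O\}$ it follows that
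\[
\Ra(f+j-f^0)(s+T,\omega)=\big(\sigma_0*\Ra j_1(\cdot,\omega)\big)(s).
\]
The right side does not depend on the controller. By Titchmarsh's theorem \cite[Theorem 4.3.3]{Hor} its support begins at $t_0+s_0(\omega)$, which is less than $\min(t_0,s_*)$ for a suitable $\omega$. It therefore has a non-zero pairing with $\pa_s\phi$ for some test function $\phi$ supported in that open set. Since $d\le3$, Cauchy--Schwarz bounds this pairing by $C_\phi\rad{f+j-f^0}$. Thus $\rad{f+j}+\rad{f^0}$ has a positive lower bound independent of the controller. This proves the negative parts of Theorem \ref{thm1}.

\subsection{The delay needed to move a multipole}

Put $\Lambda(k)=1+|k|+|\log|k||$. A \emph{filter of delay $\tau\in\R$} is a function $F(k)$, holomorphic for $\operatorname{Im}k>0$ and continuous up to $\R\setminus\{0\}$, such that $F(-\bar k)=\overline{F(k)}$ and
\[
|F(k)|\le C\Lambda(k)^re^{-\tau\operatorname{Im}k}\quad\text{for some }C,r .
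\]
Delays add under multiplication. Real polynomials in $ik$ and $(ik-\nu)^{-1}$, $\nu>0$, have delay $0$. The function $e^{ik\tau}$ has delay $\tau$, and $\pa^\gamma G_k(z)$ has delay $|z|$. If $\rho\in C_c^\infty$ is real, $\supp\rho\subset[\tau',\infty)$ and $\int\rho=0$, then $\hat\rho F=O(\Lambda^{-r})$ on $\R$ for every $r$. By the Paley--Wiener theorem it is the transform of a real smooth kernel that vanishes for $t<\tau+\tau'$.

For compact $Z$ let $\F(Z,M)$ consist of the test fields
\[
e_\theta(z)=e^{ik\theta\cdot z}\quad(\theta\in\Sp),\qquad
G_{p,\gamma}(z)=\pa_p^\gamma G_k(z-p)\quad(p\in Z,\ |\gamma|\le M).
\]
On compact sets disjoint from $Z$, each of their derivatives is uniformly $O(\Lambda^r)$ for some $r$.

A \emph{weight} is a function $W\ge0$ on $\R\setminus\{0\}$ that is $O(\Lambda^{-r})$ for every $r$. A class of expressions \emph{approximates} a quantity if, for every weight $W$, some member has an error $e$ with $W|e|\le1$ for all real $k\ne0$ and all test fields under consideration. This notion is unaffected by finite sums and by fixed factors of size $O(\Lambda^r)$. Approximations may therefore be made one after another.

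\begin{lem}\label{move}
Let $z_0,z_1$ be joined in $\R^d\setminus Z$ by a path of length less than $L$. For each $\alpha$, the quantity $\pa^\alpha V(z_1)$, $V\in\F(Z,M)$, is approximated by expressions $Q(k,\nabla)V(z_0)$, where $Q$ is a polynomial in $\nabla$ whose coefficients are filters of delay $-L$.
\end{lem}

\begin{proof}
For a unit vector $\mathbf e$ and $\delta>0$ define
\begin{equation}\label{PN}
P_N(k,\nabla)=J_0(k\delta)+2\sum_{n=1}^Ni^nJ_n(k\delta)\,T_n\Big(\frac{\mathbf e\cdot\nabla}{ik}\Big),
\end{equation}
where $T_n$ is the Chebyshev polynomial. Since $J_n$ vanishes to order $n$ at zero and $|J_n(k\delta)|\le e^{\delta|\operatorname{Im}k|}$, the coefficients are filters of delay $-\delta$.

Let $k>0$, $\zeta\in\mathbb C^d$, $\zeta\cdot\zeta=k^2$ and $\mu=|\operatorname{Im}\zeta|=k\sinh s$. The Jacobi--Anger expansion shows that $P_N(k,i\zeta)\to e^{i\delta\mathbf e\cdot\zeta}$. The vectors $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$ are orthogonal and $|\operatorname{Re}\zeta|=k\cosh s$. So $\mathbf e\cdot\zeta/k$ lies in the filled ellipse with semi-axes $\cosh s$ and $\sinh s$, where $|T_n|\le e^{ns}$. Shifting the contour in Bessel's integral gives $|J_n(k\delta)|\le e^{k\delta\sinh s'-ns'}$ for all $s'\ge0$. Take $s'=s+\kappa$ with $\kappa=(1+k+\mu)^{-1}$. Then $k\sinh s'\le\mu+3$, so the $n$th term of the series is at most $Ce^{\delta\mu-n\kappa}$. Summing over $n>N$,
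\begin{equation}\label{tail}
\big|P_N(k,i\zeta)-e^{i\delta\mathbf e\cdot\zeta}\big|\le CN^{-1}(1+k+\mu)^2e^{\delta\mu}.
\end{equation}

Suppose that $\operatorname{dist}(z,Z)>\delta$. We claim that for every $\beta$,
\begin{equation}\label{step}
\big|\pa^\beta V(z+\delta\mathbf e)-P_N(k,\nabla)\pa^\beta V(z)\big|\le CN^{-1}\Lambda^r,\qquad V\in\F(Z,M),
\end{equation}
with $C,r$ independent of $N$, $k$ and $V$. For plane waves this follows from \eqref{tail} with $\mu=0$. For $G_{p,\gamma}$, take the last coordinate axis along $z-p$ and use Weyl's integral
\[
G_k(x)=\frac{i}{2(2\pi)^{d-1}}\int_{\R^{d-1}}\frac{e^{i\zeta\cdot x}}{\zeta_d}\dd\xi,\qquad
\zeta=\big(\xi,\sqrt{k^2-|\xi|^2}\big),\quad x_d>0,
\]
with $\mu=\operatorname{Im}\zeta_d\ge0$. The left side of \eqref{step} is at most
\[
CN^{-1}\int(1+k+\mu)^{2+|\beta|+M}\,e^{-(|z-p|-\delta)\mu}\,\frac{\dd\xi}{|\zeta_d|}\le CN^{-1}\Lambda^r .
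\]
The logarithm in $\Lambda$ is needed only for $d=2$ and small $k$. Negative $k$ follows by conjugation.

Finally, replace the path by a polygon of length less than $L$ whose sides are shorter than its distance from $Z$. Start from $Q=\pa^\alpha$ at $z_1$. On passing to each new vertex multiply $Q$ by the appropriate $P_N$, choosing $N$ by \eqref{step} after the earlier factors have been fixed. The delays add up to at least $-L$.
\end{proof}

\subsection{Where to put the ideal sources}

If $\chi\in C_c^\infty$ and $U$ solves the Helmholtz equation near $\supp\chi$, then
\begin{equation}\label{green}
G_k*\big(2\nabla\chi\cdot\nabla U+U\Delta\chi\big)=-\chi U .
\end{equation}
This source is an ideal cloak for the set where $\chi=1$. It cannot in general be placed close to $\pa K$, because signals may reach the dark side too late. Instead we wrap it around a long piece of the shadow.

\begin{lem}\label{shadow}
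Assume $\RXY$ and let $\eta>0$.
\begin{enumerate}
\item[\textup{(a)}] For each $\theta$ there is $\chi\in C_c^\infty(\R^d)$, equal to one near $K$, such that $\Phi_\theta(z)<\theta\cdot z+\eta$ on $\supp\nabla\chi$.
\item[\textup{(b)}] For each finite $X_0\subset X$ and each $y\in Y$ there is $\chi\in C_c^\infty(\R^d\setminus\{y\})$, equal to one near $K\cup X_0$, such that on $\supp\nabla\chi$
\[
\Psi(z):=\min_{y'\in Y}\big[d_K(z,y')+|y'-y|/c\big]<|z-y|+\eta .
\]
\end{enumerate}
\end{lem}

\begin{proof}
In each case it suffices to find a compact set $S_R$, containing the required set, on whose boundary the inequality holds. In (b) it must also avoid $y$. We then take $\chi=1$ near $S_R$, supported in a small neighbourhood of it, and use continuity.

(a) Let $S=K+[0,\infty)\theta$ and $S_R=S\cap\{\theta\cdot z\le R\}$. If $z\in\pa S$, the half-line behind $z$ misses the interior of $K$, since otherwise $z$ would be interior to $S$. It contains a point $z'\in K$, which is therefore lit. Hence
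\[
\Phi_\theta(z)\le\Phi_\theta(z')+|z-z'|\le\theta\cdot z .
\]
For the end of $S_R$, fix $z_1\in\pa S$ with $R_1=\theta\cdot z_1>\max_{p\in K}\theta\cdot p$. If $z\in S$ and $\theta\cdot z=R>R_1$, the segment $[z_1,z]$ misses $K$, and its length is at most $R-R_1+(\operatorname{diam}K)^2/(2(R-R_1))$. So $\Phi_\theta(z)<R+\eta$ when $R$ is large.

(b) Let $S=\{y+s(p-y):p\in K\cup X_0,\ s\ge1\}$ and $S_R=S\cap\{|z-y|\le R\}$. If $z\in\pa S$, the segment $[y,z]$ misses the interior of $K$, so $\Psi(z)\le|z-y|$. It remains to treat $z=y-R\theta$ for large $R$.

Given $\theta$, choose $y'$ to minimize $\theta\cdot y'$ among the points of $Y$ with
\begin{equation}\label{up}
\theta\cdot y'+|y'-y|/c\le\theta\cdot y .
\end{equation}
We claim that the half-line behind $y'$ misses $K$. Otherwise it contains a lit point $p=y'-s\theta$ with $s>0$. Condition \eqref{race} and $c\ge1$ give $y''\in Y$ with $\theta\cdot y''+|y''-p|/c\le\theta\cdot p$. Then $\theta\cdot y''<\theta\cdot y'$ and $\theta\cdot y''+|y''-y'|/c\le\theta\cdot y'$. So $y''$ also satisfies \eqref{up}, contrary to minimality.

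For $\theta'$ near $\theta$ and large $R$, the segment from $y'$ to $y-R\theta'$ therefore misses $K$, and
\[
\Psi(y-R\theta')\le R+\theta'\cdot(y'-y)+|y'-y|/c+O(R^{-1})<R+\eta .
\]
Compactness of $\Sp$ gives one $R$ for all directions.
\end{proof}

\subsection{Theorem 2: Construction of the source amplitudes}\label{ampl}

Assume first $\RXY$, and choose $\eta>0$ with $\supp\rho\subset[4\eta,\infty)$. Write
\[
\mathbf s(V)=\big(\pa^\alpha V(x)\big)_{x,\alpha},\qquad\mathbf r(U)=\big(\pa^\beta U(y)\big)_{y,\beta}.
\]
A controller is a matrix $H(k)$ with $\hat b=H\mathbf r(\hat u)$, and $\langle\hat f,V\rangle=\mathbf s(V)^T\hat b$. Taking $V=G_{p,\gamma}$ gives $\pa^\gamma\hat u_d(p)$, and taking $V=e_{-\omega}$ gives $\widehat{\Ra f}(k,\omega)$. Below, $V$ ranges over $\F(K,M)$.

\paragraph{Step 1: the ideal cloak.}
By Lemma \ref{shadow}(a) and compactness there are finitely many cutoffs $\chi_l$, and a smooth partition of unity $\pi_l$ on $\Sp$, such that $\Phi_\theta(z)<\theta\cdot z+\eta$ for $\theta\in\supp\pi_l$, $z\in\supp\nabla\chi_l$. Put
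\[
A(k,z,\theta)=\sum_l\pi_l(\theta)\big(2ik\,\theta\cdot\nabla\chi_l(z)+\Delta\chi_l(z)\big),\qquad
I(V,\theta)=\int V(z)A(k,z,\theta)e_\theta(z)\dd z .
\]
By \eqref{green} and integration by parts,
\begin{equation}\label{ideal}
I(G_{p,\gamma},\theta)=-\pa^\gamma e_\theta(p),\qquad I(e_\omega,\theta)=0 .
\end{equation}

\paragraph{Step 2: discretization.}
Let $\phi_n$ be a finite continuous partition of unity on $\Sp$, with $\phi_n$ supported within distance $h$ of a point $\theta_n$. For each $n$, and each $z\in h\mathbb Z^d$ with $A(\cdot,z,\theta_n)\not\equiv0$, choose $x=x(n,z)\in X$ and $y=y(n,z)\in Y$ with
\begin{equation}\label{route}
\theta_n\cdot(z-y)>\ell(x,y)+d_K(x,z)-\eta .
\end{equation}
Take a Riemann sum in $z$, factor out $e_\theta(y)$, and replace $\theta$ by $\theta_n$ in the remaining factors. Since $Y$ is bounded, this gives
\[
I(V,\theta)=\sum_{n,z}h^dA(k,z,\theta_n)\,e^{ik\theta_n\cdot(z-y)}\,V(z)\,\phi_n(\theta)e_\theta(y)+O(h\Lambda^r),
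\]
where $r$ and the implied constant do not depend on $h$.

\paragraph{Step 3: synthesis and prediction.}
By Lemma \ref{move}, $V(z)$ is approximated by $Q_{n,z}(k,\nabla)V(x)$, with coefficients of delay $-d_K(x,z)-\eta$. Also $\phi_n(\theta)e_\theta(y)$ is approximated by $\Pi_n\big(\nabla/(ik-\nu)\big)e_\theta(y)$. To see this, first choose a real polynomial $\Pi_n$ uniformly close to $\phi_n$ on $\Sp$. Then let $\nu\downarrow0$, noting that $|ik/(ik-\nu)-1|\le\min(1,\nu/|k|)$ and that weights tend to zero at $k=0$. Define the matrix $H^0$ by
\begin{equation}\label{H0}
\mathbf s(V)^TH^0\mathbf r(U)=\hat\rho\sum_{n,z}h^dA(k,z,\theta_n)\,e^{ik\theta_n\cdot(z-y)}\,
\big[Q_{n,z}V\big](x)\,\Big[\Pi_n\Big(\frac{\nabla}{ik-\nu}\Big)U\Big](y).
\end{equation}
The function $|\hat\rho|\Lambda^{M+1}/\varepsilon'$ is a weight for any $\varepsilon'>0$. We can therefore arrange that
\begin{equation}\label{open}
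\big|\mathbf s(V)^TH^0\mathbf r(e_\theta)-\hat\rho\,I(V,\theta)\big|\le\varepsilon'\Lambda^{-M-1}.
\end{equation}
By \eqref{route}, the entries of $H^0$ from $y$ to $x$ have delay $\ell(x,y)+2\eta$. The set $X_0$ and the largest source order $N_0$ are now fixed.

\paragraph{Step 4: separation.}
The matrix $H^0$ needs readings of the incident field, whereas the sensors also hear the object and the sources. For each sensor $y$ used in \eqref{H0}, take $\chi$ from Lemma \ref{shadow}(b) and put
\begin{equation}\label{sep}
S_{y\beta}U=\pa^\beta U(y)-\int\pa_y^\beta G_k(y-z)\,\big(2\nabla\chi\cdot\nabla U+U\Delta\chi\big)(z)\dd z .
\end{equation}
For $U=e_\theta$ the integral vanishes by \eqref{green}, because $\chi=0$ near $y$. For $U=G_{p,\gamma}$ with $p\in K\cup X_0$, the field $(1-\chi)U$ is outgoing and has the source appearing in the integral. The integral is then $\pa^\beta U(y)$. Thus
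\[
S_{y\beta}e_\theta=\pa^\beta e_\theta(y),\qquad S_{y\beta}G_{p,\gamma}=0 .
\]

Replace the integral by a Riemann sum. At each node $z$, apply Lemma \ref{move} to $\F(K\cup X_0,\max(M,N_0))$ to express $U(z)$ and $\nabla U(z)$ through derivatives at the point $y'$ that attains $\Psi(z)$. The resulting coefficients have delay
\[
|z-y|-d_K(z,y')-\eta>|y-y'|/c-2\eta .
\]
We obtain a matrix $D$ of filters, acting on an enlarged finite vector of readings, such that $D\mathbf r(U)$ approximates $(S_{y\beta}U)$. The controller is
\begin{equation}\label{H}
H=H^0D .
\end{equation}
Its entries from $y'$ to $x$ have delay $\ell(x,y')$, because $\ell(x,y)+|y-y'|/c\ge\ell(x,y')$. They contain the factor $\hat\rho$. Hence $H$ has the form \eqref{control}.

If $\RXY$ is not assumed, use in Steps 1 and 4 one fixed cutoff, equal to one near $K\cup X$ and zero near $Y$, and choose any $x\in X$ and $y,y'\in Y$. All the distances above are then bounded in terms of the geometry alone. The same construction meets the latency requirement provided $\supp\rho\subset(\tau_0,\infty)$ for a sufficiently large $\tau_0$, independent of $\rho$, $M$ and the accuracy.

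\subsection{The closed loop}\label{loop}

Let $\Gamma$ be the matrix with columns $\mathbf r(G_{x,\alpha})$, which describes the field of the sources at the sensors. The amplitudes satisfy
\[
\hat b=H\mathbf r(\hat u_i+\hat u_s)+H\Gamma\hat b .
\]
Step 4 was carried out after $H^0$ had been fixed. By the choice of weight there, each of
\[
H\Gamma,\qquad H\mathbf r(G_{p,\gamma})\quad(p\in K,\ |\gamma|\le M),\qquad H\mathbf r(e_\theta)-H^0\mathbf r(e_\theta)
\]
can be made smaller than any prescribed positive multiple of any prescribed power of $\Lambda^{-1}$. In particular $H\Gamma$ is a causal convolution of norm at most $1/2$ on $L^2$, and $I-H\Gamma$ has a bounded causal inverse. Put
\[
\tilde H=(I-H\Gamma)^{-1}H,\qquad [V,U]=\mathbf s(V)^T\tilde H\mathbf r(U).
\]
We have $\tilde H-H=(I-H\Gamma)^{-1}H\Gamma H$, and $\mathbf s(V)$ and $H^0\mathbf r(e_\theta)$ have $O(\Lambda^r)$ bounds fixed before Step 4. So \eqref{ideal} and \eqref{open} give
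\begin{equation}\label{blocks}
\big|[G_{p,\gamma},e_\theta]+\hat\rho\,\pa^\gamma e_\theta(p)\big|,\quad
\big|[e_\omega,e_\theta]\big|,\quad
\big|[V,G_{p,\gamma}]\big|\ \le\ 2\varepsilon'\Lambda^{-M-1}
\end{equation}
for all real $k\ne0$, $\theta,\omega\in\Sp$, $p\in K$, $|\gamma|\le M$ and $V\in\F(K,M)$.

Now $\hat u_i=\int\hat a\,e_\theta\dd\theta$ and $\hat u_s=\int_K\hat\jmath(p)\,G_{p,0}\dd p$. For $a,j\in L^2$ the amplitudes $\hat b=\tilde H\mathbf r(\hat u_i+\hat u_s)$ are square integrable. Take $\varepsilon'$ to be a small multiple of $\varepsilon$. Plancherel's theorem and \eqref{blocks} then give \eqref{mainb} and
\[
v=u_i-\rho*u_i+E_1a+E_2j,
\]
where $E_1$ and $E_2$ map $L^2$ to $H^M(K\times\R)$ with norm at most $\varepsilon$, and $E_2$ is causal. If $\varepsilon B\le1/2$, the equation $j=\T v$ has a unique solution in $L^2$. It is given by a Neumann series of causal operators, so the loop is stable. The bound $\|E_2\T v\|_{H^m}\le\frac12\|v\|_{H^m}$ gives \eqref{maina}. Theorem \ref{thm2} is proved.

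\subsection{Theorem 1: Sufficiency}

Fix a real $\rho_0\in C_c^\infty((0,\infty))$ of integral one, and set
\[
\rho_n(t)=n\rho_0(nt)-n^{-1}\rho_0(t/n).
\]
Then $\int\rho_n=0$, and $\hat\rho_n\to1$ boundedly for $k\ne0$. Under $\RXY$, apply Theorem \ref{thm2} with $\rho=\rho_n$, $M=n$ and $\varepsilon=1/n$. For any fixed object and wave, dominated convergence gives $v\to0$ in $H^m$. Hence $j\to0$ in $L^2$, and $\rad f+\rad j\to0$ by \eqref{mainb} and \eqref{trace}.

Under $\RYX$, construct $H$ in the same way with sources in $Y$ and sensors in $X$, and use its transpose $H^T$. This respects the latencies, because $\ell$ is symmetric. Its feedback matrix is $\Gamma^T$, because $G_k$ is even. The matrix
\[
(I-H^T\Gamma^T)^{-1}=(I+\Gamma\tilde H)^T
\]
is bounded and causal, and $(I-H^T\Gamma^T)^{-1}H^T=\tilde H^T$. The new bilinear form is therefore $[U,V]$ in place of $[V,U]$. Now \eqref{blocks} yields
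\[
v=u_i+E_1'a+E_2'j,\qquad\rad{f+\rho_n*j}\le\varepsilon\big(\|a\|_{L^2}+\|j\|_{L^2}\big),
\]
with $\|E_1'\|,\|E_2'\|\le\varepsilon$ and $E_2'$ causal. The loop is stable for large $n$, as before, and $j\to\T u_i$ in $L^2$. Hence
\[
\rad{f+j}\le C\|j-\rho_n*j\|_{L^2}+o(1)\to0 .
\]
In this case the wave enters $K$, and the cloak cancels whatever the object sends out. This finishes the proof of Theorem \ref{thm1}.

\section{Examples}\label{sec4}

\subsection{The number of devices}

We prove Corollary \ref{cor1}. Assume $\RXY$ and fix $p\in K$. Given $\theta$, let $z=p-s\theta$, $s\ge0$, be the first point of $K$ on the line through $p$. By \eqref{race}, some $x\in X$ and $y\in Y$ satisfy
\[
\theta\cdot(p-y)\ge\frac{|x-y|}c+|x-z|+s\ge\frac{|p-y|}c .
\]
The last inequality is strict if $c>1$, because $x\ne z$. So the open caps of radius $\arccos(1/c)$ centred at the directions of $p-y$, $y\in Y$, cover $\Sp$. If $c=1$, every $\theta$ must equal one of these directions, which is impossible for finite $Y$. The same argument applies to $\RYX$.

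Conversely, let caps with centres $\mathbf e_l$ cover $\Sp$. By compactness $\max_l\theta\cdot\mathbf e_l\ge1/c+\kappa$ for some $\kappa>0$ and all $\theta$. Take any source $x\in\Omega$ and sensors $y_l=-R\mathbf e_l$. Then
\[
\Phi_\theta(z)\le-\kappa R+\lambda+|x|/c+d_K(x,z),
\]
so \eqref{race} holds for large $R$.

The formula for $n_2$ counts open arcs. In general the caps cover $\Sp$ exactly when the convex hull of the $\mathbf e_l$ contains a ball about the origin of radius greater than $1/c$. This needs at least $d+1$ points. A simplex inscribed in $\Sp$ has inradius at most $1/d$, and the regular simplex attains this value with its incentre at the origin. The corollary follows.

\subsection{Source and sensor configurations}

\emph{Sensors beside the sources.} In the planar examples of \cite{NAP} the sources are the vertices of a convex polygon with $K$ inside. Such a cloak cannot be run in real time by attaching a sensor to each source, even if $c=\infty$ and $\lambda=0$. To see this, let $z\in K$ be closest to the boundary of the polygon, at distance $r$, and let $\theta$ be the inward normal of a nearest side. Then $z$ is lit, and the front takes time $r$ to travel from that side to $z$. The closed disc of radius $r$ about $z$ lies in the polygon and so contains no vertex. Hence \eqref{race} fails strictly for $Y=X$. By continuity, both race conditions fail when the sensors are close enough to the sources.

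\emph{One source and three sensors.} Let $K$ be the unit disc, let $c=\infty$ and $\lambda=0$, and put a source at distance $R>1$ from the centre. Put the sensors at the vertices of a concentric equilateral triangle of inradius $r$, with one side facing the point $z_*\in\pa K$ opposite the source. Then $\RXY$ holds if and only if
\[
r\ge1+\sqrt{R^2-1}+\pi-\arccos(1/R).
\]
Indeed $\min_y\theta\cdot y\le-r$, $\theta\cdot z\ge-1$ and $d_K(x,z)\le\sqrt{R^2-1}+\pi-\arccos(1/R)$, and all three are equalities for $z=z_*$, $\theta=-z_*$.

\emph{Signals at the wave speed.} For $c=1$ and $\lambda=0$, condition \eqref{race} says that every oriented line meeting $K$ passes through $Y$ and then through $X$ before it reaches $K$. The devices must intercept every ray, but they need not enclose the region. In the plane, two spiral arcs of two turns each, crossing successive annuli around $K$, are enough.

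\subsection{Scattering examples}\label{scat}

Consider a scatterer contained in a fixed compact subset of the interior of $K$. Choose $\chi$ equal to one near this subset and supported in the interior of $K$. The function $w=u_s+\chi v$ solves the equation of the scatterer with the source $g=[\Box,\chi]v$. This source is supported in the homogeneous medium, and $\|g\|_{L^2}\le C\|v\|_{H^1}$. Outside $K$ we have $u_s=\G j$, where
\[
j=\Box\big((1-\chi)w\big)=(1-\chi)g-[\Box,\chi]w .
\]
So the gain is controlled by the $H^1$ norm of $w$ on $\supp\nabla\chi$. For a smooth star-shaped sound-soft obstacle in three dimensions, exponential decay of local energy \cite{LMP} makes this an object of order one and finite gain for all time.

Over a finite time no geometric assumption is needed. Let the scatterer be any passive one, such as a soft or hard obstacle or an inhomogeneous, possibly absorbing, medium. Suppose that the wave arrives after $t=0$. The energy inequality gives
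\[
\|\nabla_{z,t}w(t)\|_{L^2(\supp\nabla\chi)}\le\int_0^t\|g(t')\|_{L^2}\dd t' .
\]
Restricting $g$ to $t>0$ and $j$ to $t<T$ therefore defines an object of order one and gain at most $C(1+T)^2$, with $C$ independent of the scatterer. It agrees with the true scatterer up to time $T$. By Theorem \ref{thm2}, one controller keeps all these scatterers in the quiet zone throughout $[0,T]$, however resonant they are.

\section{Discussion}\label{sec5}

\subsection{Band-limited waves}

The obstruction in \S\ref{nec} comes from wave fronts. A band-limited signal has no front and can be extrapolated from its past, so the geometric condition should disappear. Theorem \ref{thm2} shows that it does.

\begin{cor}\label{cor2}
Let $X$ and $Y$ be any two distinct points of $\Omega$, and let $\kappa<\infty$. There is a sequence of controllers such that, for every object, the loop is eventually stable and
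\[
\|u_i+u_d\|_{L^2(K\times\R)}+\rad{f+j}\to0
\]
for every $a\in L^2$ with $\hat a=0$ for $|k|>\kappa$.
\end{cor}

\begin{proof}
The functions $\hat\rho$, $\rho\in C_c^\infty((\tau_0,\infty))$, are dense in $C[-\kappa,\kappa]$. Indeed, a measure annihilating them has an entire Fourier transform that vanishes on a half-line, so it is zero. Approximate $\min(1,n|k|)$ in this way to within $1/n$. Take the real part of $\rho$, and subtract a small multiple of a fixed bump to make $\int\rho=0$. The resulting $\hat\rho_n$ tend to one boundedly for $0<|k|\le\kappa$. Apply Theorem \ref{thm2} with $M=n$ and $\varepsilon=1/n$.
\end{proof}

Only the incident wave is band limited here. The controller is causal, and the loop is stable at all frequencies.

\subsection{What is not claimed}

The results concern arbitrarily accurate cloaking, not exact cloaking. If finitely many multipoles have zero far field, then by Rellich's lemma they produce no field away from their centres. Our orders and gains are finite for each accuracy, but we have not estimated their growth, and we expect it to be rapid. The sensors are ideal, and measurement noise is not treated.

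The lower bound in Theorem \ref{thm1}(ii) uses an active object. It rules out cloaks that work for all contents, and it leaves open whether a particular known scatterer can be hidden under weaker conditions. The lower bound in part (i) involves no object and also holds for nonlinear and adaptive controllers.

\section{Conclusions}\label{sec6}

An active exterior cloak does not need to be told the incident wave. What it needs is time, and the race condition \eqref{race} states exactly how much. Under that condition the filters \eqref{H0} and \eqref{H} turn measurements of the total field into multipole amplitudes that silence the region, radiate arbitrarily little, and form a stable loop with unknown contents. The transposed filters give a second kind of cloak, and if neither race can be won, no linear controller hides all objects.

The count of devices differs from that at a fixed frequency with a known wave. One source is enough, and the need to surround the region passes to the sensors, whose minimal number depends only on the dimension and on the ratio of signal speed to wave speed. The natural next question is the least gain that achieves a given accuracy when the measurements are noisy.

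\end{document}
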